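\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath}

\title{A Short Proof of Lauter's Theorem on Curves\\
Attaining the Serre--Weil Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}

\begin{document}
\maketitle

\begin{abstract}
Lauter proved that for $q=2^3,2^5,2^{13},3^3,3^5,5^3,5^7$, only curves of
very small genus over $\F_q$ can attain the Serre--Weil bound. Her proof,
with an appendix by Serre, quotes the precise form of the Torelli theorem
and descends the Jacobian, its polarization and the curve to the prime field.

We give a proof that needs no descent and does not quote Torelli. The
contradiction comes from counting the fixed points of a self-map of the curve.
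The Torelli statement that produces this map is proved in about a page, in all
characteristics, by comparing the two largest elements of a finite subset of
an ordered group.
\end{abstract}

\section{Introduction}

This paper concerns the number $N$ of rational points on a curve of genus $g$
over $\F_q$, where $q=p^e$ and $p$ is prime. Serre \cite{Se1} sharpened Weil's
estimate $N\le q+1+2g\sqrt q$ to
\begin{center}
(SW) \hspace{20pt} $N\le q+1+gm, \quad m=\lfloor 2\sqrt q\rfloor.$
\end{center}
In \cite[Theorem 1]{La}, Lauter showed that over seven particular fields,
equality is impossible as soon as $g$ exceeds a small explicit bound. Her
result is Theorem \ref{main} below.

The proof in \cite{La} develops an argument that Serre had used in genus $2$
(see \cite{Se2}). On the Jacobian of a curve attaining (SW), Frobenius has an
$e$-th root $\sigma$. One descends first the Jacobian and then its polarization
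to $\F_p$. The existence and uniqueness assertions of the Torelli theorem then
give a descent datum for the curve, up to a quadratic twist of the Jacobian.
The descended curve has a negative number of points over some field. Howe and
Lauter \cite{HL1,HL2} extended the descent method to other isogeny classes.
Zaytsev \cite{Za} obtained related results in low genus from the
classification of Hermitian lattices.

The geometric difficulty of the descent proof lies in the Torelli theorem,
which is needed in characteristics $2$, $3$ and $5$. Weil \cite{We} and Martens
\cite{Ma} prove it by studying intersections of translates of the theta divisor
and its subvarieties. Andreotti \cite{An} computes the branch locus of the Gauss
map and applies projective duality; see \cite{APP} for the care this takes even
in characteristic $0$.

Our aim is to shorten both parts of the argument. First, a model over $\F_p$ is
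unnecessary. If $\sigma$ carries the curve to a translate of itself, the fixed
point formula gives the contradiction at once. Second, the required Torelli
statement follows from the exchange property for bases of a vector space.
We order the points of the Jacobian modulo constants. The two largest points
in a generic fibre of the Gauss map then differ by a difference of two points
of the curve, and this determines the curve. No branch locus, duality,
singularity theorem or intersection of translates is involved.

The elements $\sigma$ and the final numerical inequalities are Lauter's. The
factorization of $\sigma$ through Frobenius, and the use of odd $e$ to remove a
sign, come from Serre's appendix to \cite{La}. The description of the Gauss
fibre goes back to Andreotti. The work closest to our use of it is that of
Kr\"amer \cite{Kr}, who proves Torelli theorems over $\mathbb C$ by treating the
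points of Gauss fibres as weights of a Tannakian group, and of Weissauer
\cite{Wr}, who recovers the difference surface of the curve from a convolution
of perverse sheaves. The exchange step is standard in matroid theory
\cite{Br,GGMS}, and comparing extreme sums is a familiar device in the problem
of recovering a set from its subset sums (see \cite{SS} for that problem). As
far as I know, their application to the Torelli theorem is new.

Section \ref{defect} collects the textbook facts we use and determines the
Frobenius of a curve attaining (SW). Section \ref{fixed} proves the theorem
from one geometric proposition, and Section \ref{exchange} proves that
proposition.

\section{Defect $0$}
\label{defect}

\noindent
NOTATION. Curves are smooth, projective and geometrically irreducible, of genus
$g\ge2$. Geometry takes place over an algebraically closed field $k$, which is
$\overline{\F}_q$ in the application. An {\it Abel--Jacobi curve} in an abelian
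variety $J$ is a curve $X\subset J$ whose inclusion induces an isomorphism from
its Jacobian to $J$. We put
$$\Theta_X=X+\dots+X \quad (g-1 \text{ terms}).$$
Tangent spaces are always translated to the origin of $J$, and $L_P$ is the
tangent line to $X$ at $P$. Traces and eigenvalues of endomorphisms of $J$ refer
to the action on the $\ell$-adic Tate module.

\vspace{10pt}
We use four groups of standard facts. They can be found in \cite{Mi} and
\cite{Mu}, and in \cite[IV.5]{Ha} for the canonical map.

\vspace{10pt}
\noindent
{\bf (2.1)} The set $\Theta_X$ is an irreducible divisor and defines a principal
polarization $\lambda_X:J\to\hat J$. Two effective divisors that define the same
principal polarization are translates. By Riemann--Roch,
$\kappa-\Theta_X=\Theta_X$ for some $\kappa\in J(k)$. The Rosati involution
$\alpha^\dagger=\lambda_X^{-1}\hat\alpha\lambda_X$ satisfies
$\Tr(\alpha^\dagger\alpha)>0$ for $\alpha\ne0$.

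\vspace{10pt}
\noindent
{\bf (2.2)} The map $P\mapsto L_P$ is the canonical map
$X\to\mathbb P^{g-1}$, whose image lies in no hyperplane. If $X$ is
hyperelliptic with involution $\iota$, the image has degree $g-1$, the fibres
are the sets $\{P,\iota P\}$, and $P+\iota P\in J$ is constant.

If $X$ is not hyperelliptic, the canonical map is injective. In this case
$(P,P')\mapsto P-P'$ is injective off the diagonal, since linearly equivalent
effective divisors of degree $2$ are equal. Its differential there is also
injective, since $L_P\ne L_{P'}$. So it is birational onto its image.

\vspace{10pt}
\noindent
{\bf (2.3)} A rational map from a smooth variety to $J$ is a morphism. A
morphism $X\times X\to J$ has the form $(x,x')\mapsto u(x)+v(x')$ for morphisms
$u,v:X\to J$. A morphism of abelian varieties that preserves the origin is a
homomorphism.

\vspace{10pt}
\noindent
{\bf (2.4)} A morphism $h:X\to X$ of degree greater than $1$ has
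$$\deg h+1-\Tr(h_*)$$
fixed points, counted with multiplicity, where $h_*$ is the induced endomorphism
of $J$. If $X$ is defined over $\F_q$ and $\pi$ is the Frobenius endomorphism
of $J$, then $N=q+1-\Tr(\pi)$. Moreover $\pi^\dagger\pi=q$, and the eigenvalues
of $\pi$ have complex absolute value $\sqrt q$.

\vspace{10pt}
A curve that attains (SW) is said to have {\it defect $0$}. We recall Serre's
description of this case \cite{Se1}, with its proof.

\begin{prop}\label{frob}
If $X$ has defect $0$, then $\pi+\pi^\dagger=-m$. Consequently
$\pi^2+m\pi+q=0$, and $\Tr(\alpha)=g(\alpha+\alpha^\dagger)$ for all
$\alpha\in\Z[\pi]$.
\end{prop}

\noindent
Proof: Put $\beta=\pi+\pi^\dagger+m+1$. Its $2g$ eigenvalues are real and
positive, because $m+1>2\sqrt q$. Their mean is $1$, because $\Tr(\pi)=-gm$.
Their product is the positive integer $\deg\beta$. By the inequality of
arithmetic and geometric means, they all equal $1$. Thus
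$\Tr((\beta-1)^2)=0$. Since $\beta^\dagger=\beta$, (2.1) gives $\beta=1$. The
trace formula holds for $\alpha=1$ and $\alpha=\pi$, hence on all of
$\Z[\pi]$. $\square$

\section{Fixed Points}
\label{fixed}

\begin{thm}[Lauter]\label{main}
No curve of genus $g$ over $\F_q$ attains (SW) when
\begin{center}
$q\in\{2^5,\,3^3\}$ and $g\ge3$,

$q\in\{2^3,\,2^{13},\,3^5,\,5^3\}$ and $g\ge4$, or

$q=5^7$ and $g\ge7$.
\end{center}
\end{thm}

The geometric input is the following form of the Torelli theorem. It is proved
in Section \ref{exchange}, from (2.1)--(2.3) alone.

\begin{prop}\label{curves}
Let $X$ and $Y$ be Abel--Jacobi curves in $J$. If $\Theta_Y$ is a translate of
$\Theta_X$, then $Y$ is a translate of $X$ or of $-X$.
\end{prop}

We deduce from it a bound on traces, which a curve of defect $0$ would violate.

\begin{lem}\label{trace}
Let $X$ be a curve over $\F_q$, where $q=p^e$ with $e$ odd. Suppose that
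$\sigma\in\End(J)$ has zero differential and satisfies
$\sigma^\dagger\sigma=p$ and $\sigma^e=\pi$. Then
$$p^n+1-\Tr(\sigma^n)\ge0 \quad\text{for all } n\ge1.$$
\end{lem}

\noindent
Proof of Lemma \ref{trace}: Let $F:J\to J^{(p)}$ be the relative Frobenius. The
pullback by $\sigma$ of a rational function has zero differential, so it is a
$p$-th power. By (2.3), $\sigma=\phi\circ F$ for a homomorphism
$\phi:J^{(p)}\to J$. Both $\sigma$ and $F$ have degree $p^g$, so $\phi$ is an
isomorphism.

It follows that $Y=\sigma(X)=\phi(X^{(p)})$ is an Abel--Jacobi curve, that
$\sigma:X\to Y$ has degree $p$, and that
$\sigma^*\Theta_Y=F^*\Theta_X^{(p)}=p\,\Theta_X$. Therefore
$$\hat\sigma\lambda_Y\sigma=p\lambda_X=\lambda_X\sigma^\dagger\sigma
=\hat\sigma\lambda_X\sigma.$$
Cancelling isogenies gives $\lambda_Y=\lambda_X$. By (2.1) and Proposition
\ref{curves}, $\sigma(X)$ is a translate of $\epsilon X$ for some
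$\epsilon=\pm1$.

Since $e$ is odd, $\pi(X)=\sigma^e(X)$ is also a translate of $\epsilon X$. But
$\pi(X)$ is a translate of $X$, because $\pi$ is induced by the Frobenius of
$X$. So, whatever the sign, $\sigma(X)=X+a$ for some $a\in J(k)$. The map
$$h:X\to X,\qquad h(P)=\sigma(P)-a,$$
has degree $p$ and induces $\sigma$ on $J$. By (2.4), $p^n+1-\Tr(\sigma^n)$ is
the number of fixed points of $h^n$. $\square$

\vspace{10pt}
\noindent
Proof of Theorem \ref{main}: Suppose that $X$ has defect $0$, and define
$\sigma=\pm\pi+c$ by Table 1. In each row $p$ divides $c$. Since $\pi$ has zero
differential, so does $\sigma$.

\begin{table}[ht]
\begin{center}
\caption{Roots of Frobenius and numbers of fixed points}
\vspace{6pt}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$q$ & $m$ & $\sigma$ & $t$ & $(b_{e-1},b_e)$ & $n$ & $p^n+1-\Tr(\sigma^n)$\\
\hline
$2^3$    & $5$   & $-\pi-2$  & $1$  & $(1,-1)$  & $1$ & $3-g$\\
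$2^5$    & $11$  & $-\pi-6$  & $-1$ & $(3,-1)$  & $3$ & $9-5g$\\
$2^{13}$ & $181$ & $-\pi-90$ & $1$  & $(45,-1)$ & $1$ & $3-g$\\
$3^3$    & $10$  & $\pi+6$   & $2$  & $(2,1)$   & $1$ & $4-2g$\\
$3^5$    & $31$  & $\pi+15$  & $-1$ & $(5,1)$   & $3$ & $28-8g$\\
$5^3$    & $22$  & $-\pi-10$ & $2$  & $(2,-1)$  & $1$ & $6-2g$\\
$5^7$    & $559$ & $\pi+280$ & $1$  & $(56,1)$  & $1$ & $6-g$\\
\hline
\end{tabular}
\end{center}
\end{table}

By Proposition \ref{frob}, in each row
$$\sigma^\dagger\sigma=q\mp cm+c^2=p,\qquad \sigma+\sigma^\dagger=2c\mp m=t.$$
Thus $\sigma^2=t\sigma-p$. It follows that $\sigma^j=b_j\sigma-pb_{j-1}$, where
$b_0=0$, $b_1=1$ and $b_{j+1}=tb_j-pb_{j-1}$. The fifth column now shows that
$\sigma^e=\pi$, so Lemma \ref{trace} applies.

Proposition \ref{frob} also gives $\Tr(\sigma)=gt$ and
$\Tr(\sigma^3)=g(t^3-3pt)$, and hence the last column. Its entries are negative
in the stated ranges of $g$, contradicting the lemma. $\square$

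\section{Basis Exchange}
\label{exchange}

It remains to prove Proposition \ref{curves}. We construct from the divisor
$\Theta=\Theta_X$, without reference to $X$, an element that turns out to be a
difference of two points of $X$.

Let $\Omega$ be an algebraic closure of the function field $k(\Theta)$. Points
now have coordinates in $\Omega$, and transcendence degrees are taken over $k$.
A point of an irreducible $k$-variety $V$ is {\it generic} if its transcendence
degree is $\dim V$. Fix a generic point $\xi$ of $\Theta$, and let $H$ be the
tangent hyperplane to $\Theta$ at $\xi$. The Gauss fibre through $\xi$ is
$$\Sigma=\{\text{generic points of $\Theta$ with tangent hyperplane $H$}\}.$$

By (2.2), only finitely many points $P$ of $X$ satisfy $L_P\subset H$, and they
are algebraic over the field of definition $k(H)$ of $H$. We call $g-1$ such
points a {\it basis} if their lines span $H$.

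\begin{lem}\label{fibre}
Every basis is a generic point of $X^{g-1}$, and $\Sigma$ is the set of sums of
bases. In particular, $\Sigma$ is finite.
\end{lem}

\noindent
Proof: If $\eta=P_1+\dots+P_{g-1}$ with $P_i\in X$, then the curve $X+\eta-P_i$
lies in $\Theta$ and passes through $\eta$. So the tangent space to $\Theta$ at
$\eta$ contains every $L_{P_i}$.

Write a given $\eta\in\Sigma$ in this form. It has transcendence degree $g-1$,
so $(P_1,\dots,P_{g-1})$ is generic in $X^{g-1}$. The lines $L_{P_i}$ are then
independent, because the canonical image lies in no hyperplane. Hence the $P_i$
form a basis. Taking $\eta=\xi$, and recalling that the $P_i$ are algebraic over
$k(H)$, we see that $k(H)$ has transcendence degree $g-1$.

Conversely, the field generated by any basis contains $k(H)$, so the basis is
generic in $X^{g-1}$. Its sum is therefore generic in $\Theta$. The tangent
hyperplane there contains lines that span $H$, so it equals $H$. $\square$

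\vspace{10pt}
The group $G=J(\Omega)/J(k)$ is torsion-free, since multiplication by a nonzero
integer is a finite map and $k$ is algebraically closed. Fix a total order on
$G$ compatible with addition, for example the lexicographic order for an ordered
basis of $G\otimes\Q$. By (2.1), $\Sigma$ contains $\xi$ and $\kappa-\xi$. Their
classes in $G$ are nonzero and opposite, hence distinct. So the image of
$\Sigma$ in $G$ has a largest element $s_1$ and a second largest element $s_2$.
Put
$$\delta=s_1-s_2>0.$$

\begin{lem}\label{gap}
There are generic points $P\ne P'$ of $X$ such that $\delta$ is the class of
$P-P'$. If $X$ is hyperelliptic, then $P'=\iota P$. If not, then $(P,P')$ is
generic in $X\times X$.
\end{lem}

\noindent
Proof: Choose bases $(P_i)$ and $(P_i')$ whose sums have classes $s_1$ and $s_2$.
Take nonzero vectors $w_i\in L_{P_i}$ and $w_i'\in L_{P_i'}$, and write
$w_i=\sum_j a_{ij}w_j'$. Some term in the expansion of $\det(a_{ij})$ is
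nonzero, so after renumbering we have $a_{ii}\ne0$ for all $i$. Then, for any
one index $i$, replacing $P_i'$ by $P_i$ in the second basis gives another
basis.

The classes of the differences $P_i-P_i'$ add up to $\delta>0$, so one of them,
say that of $P-P'$, is positive. Replacing $P'$ by $P$ gives an element of
$\Sigma$ whose class exceeds $s_2$. That class must be $s_1$, so $P-P'$ has class
$\delta$. Both $P$ and $P'$ belong to bases, so both are generic.

If $X$ is hyperelliptic, then $H$ meets the canonical image in at most $g-1$
points, and all bases have the same set of lines. The exchange therefore has
$L_P=L_{P'}$, which means that $P'=\iota P$. If $X$ is not hyperelliptic, then
$L_P\ne L_{P'}$. The pair $(P,P')$ then extends to a basis, and is generic by
Lemma \ref{fibre}. $\square$

\vspace{10pt}
\noindent
Proof of Proposition \ref{curves}: Since $J(k)$ is divisible, we may translate
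$Y$ so that $\Theta_Y=\Theta$. The element $\delta$ depends only on $\Theta$,
$\xi$ and the order. Applying Lemma \ref{gap} to both curves gives
$P,P'\in X$ and $Q,Q'\in Y$ with
$$Q-Q'=P-P'+c,\qquad c\in J(k).$$
By (2.2), $P-P'$ has transcendence degree $1$ if $X$ is hyperelliptic and $2$ if
it is not. The same holds for $Q-Q'$ and $Y$. So either both curves are
hyperelliptic or neither is.

If both are, the relation reads $2Q=2P$ in $G$. Hence $Q-P\in J(k)$. As $P$ and
$Q$ are generic, $Y$ is a translate of $X$.

If neither is, then $k(Q,Q')=k(Q-Q')\subset k(P,P')$ by (2.2). So
$Q=u(P)+v(P')$ for morphisms $u,v:X\to J$, by (2.3). Since $(P,P')$ is generic,
the conditions $Q\in Y$ and $Q'\in Y$ give, for all $x,x'\in X(k)$,
$$u(x)+v(x')\in Y,\qquad u(x)+v(x')-x+x'-c\in Y.$$
If $u$ is constant, fixing $x'$ in the second relation shows that $Y$ is a
translate of $-X$. Otherwise choose $x_1,x_2$ with $u(x_1)\ne u(x_2)$. The points
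$u(x_1)+v(x')$ and $u(x_2)+v(x')$ of $Y$ have a nonzero difference that does not
depend on $x'$. By the injectivity in (2.2), $v$ is constant. Fixing $x$ in the
second relation now shows that $Y$ is a translate of $X$. $\square$

\begin{rem}
{\rm Lemma \ref{gap} reflects the fact that the edges of a matroid basis
polytope are parallel to roots \cite{GGMS}. It takes the place of the adjoint
representation, through which the difference surface is found in \cite{Wr}.}
\end{rem}

\end{document}
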